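\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{question}[lem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip\noindent\texttt{Step #1: #2.}\ }

\title{The blowups that a Lipschitz function can have at many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

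\begin{document}

\begin{abstract}
In this paper we study a question of Marchese and Schioppa: given a finite measure $\mu$ on $\R^N$, which blowups can be prescribed for a Lipschitz function outside a set of small measure? We prove that the answer is a pointwise condition for every $\mu$. If $\mu$ is asymptotically doubling, the condition is that the blowup splits along the decomposability bundle on the support of some tangent measure. This condition is sufficient for every $\mu$, but without doubling no criterion in terms of the bundle and the tangent measures exists. For every $\mu$ we also characterize the functions which can be prescribed as unique blowups. Finally, we show that the exceptional set cannot be removed in general, and that a typical Lipschitz function nevertheless has, at almost every point, all the blowups in our class which are compatible with its Lipschitz constant and its tangential differential.
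\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Alberti \cite{Al}, a Borel vector field on an open set of finite Lebesgue measure is the gradient of a $C^1$ function, once a set of small measure is discarded. Marchese and Schioppa \cite{MS} extended this result to Radon measures. They also observed that for a singular measure there is more to prescribe than a gradient, because a Lipschitz function may have nonlinear blowups on a set of positive measure. They found a class of blowups which can always be prescribed, and left open the problem of finding the largest one.

In the present paper we identify the optimal classes for both the Lusin type problems posed in \cite{MS}. We first fix the notation. Throughout, $\mu$ is a finite Borel measure on $\R^N$, identified with its outer measure, and ``a.e.'' refers to $\mu$. The Lipschitz functions under study take values in $\R^M$, where $M\ge1$ is fixed ($M=1$ in \cite{MS}). We write $\LL(g)$ for the Lipschitz constant of $g$, $|\cdot|$ for the operator norm of a linear map, and $\pi_V$ for the orthogonal projection onto $V$. The space $\Lip_0$ consists of the Lipschitz functions on $\R^N$ vanishing at $0$, with the topology of locally uniform convergence.

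\begin{defn}[Blowups]
For a Lipschitz function $g$ let
\[
T_{x,r}g(y):=r^{-1}\big(g(x+ry)-g(x)\big),\qquad y\in\R^N .
\]
The closed set $\Tan(g,x)\subset\Lip_0$ consists of the limits of $T_{x,r_j}g$ with $r_j\to0$. Similarly, let $\mu_{x,r}(E):=\mu(x+rE)$. The set $\Tan(\mu,x)$ of \emph{tangent measures} consists of the nonzero Radon measures which are vague limits of $c_j\mu_{x,r_j}$ with $c_j>0$ and $r_j\to0$. We call $x\in\spt\mu$ a \emph{doubling point} if $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$.
\end{defn}

\begin{defn}[Prescribing blowups, \cite{MS}]
A Borel map $f:\R^N\to\Lip_0$ \emph{prescribes the blowups} of a Lipschitz function
\begin{itemize}
\item[(i)] \emph{weakly}, if some Lipschitz $g$ has $f(x)\in\Tan(g,x)$ a.e.;
\item[(ii)] \emph{weakly in the Lusin sense}, if for every $\eps>0$ some Lipschitz $g$ has $f(x)\in\Tan(g,x)$ outside a set of measure less than $\eps$;
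\item[(iii)] \emph{strongly in the Lusin sense}, if for every $\eps>0$ some Lipschitz $g$ has $\Tan(g,x)=\{f(x)\}$ outside a set of measure less than $\eps$.
\end{itemize}
\end{defn}

\begin{question}[{\cite[Question 1.3]{MS}}]\label{q}
Given $\mu$, which maps $f$ have these properties?
\end{question}

A first constraint comes from the \emph{decomposability bundle} $V(\mu,x)$ of Alberti and Marchese \cite{AM}. Every Lipschitz $g$ is differentiable along the subspace $V(\mu,x)$ at a.e.\ $x$. We denote this differential by $d_Vg(x)$, and we extend it to a linear map on $\R^N$ vanishing on $V(\mu,x)^\perp$. Let us say that $h\in\Lip_0$ \emph{splits along a subspace $V$ on a set $F$} if $h$ is linear on $V$ and
\[
h(y+v)=h(y)+h(v)\qquad\text{for all }y\in F,\ v\in V.
\]
The class introduced in \cite{MS} is
\[
C(\mu,x):=\{h\in\Lip_0:\ h\text{ splits along }V(\mu,x)\text{ on }\R^N\}.
\]
By \cite[Theorem 1.4]{MS}, linear blowups can be prescribed strongly, and blowups in $C(\mu,x)$ weakly, in the Lusin sense. That paper also contains one family of measures for which $C(\mu,x)$ is optimal, and finer results for $N=1$. The later work that we know of concerns linear blowups. De Masi and Marchese \cite{DM1,DM2} obtained gradient bounds independent of the exceptional set for data orthogonal to $V(\mu,x)$, with applications to the divergence and Jacobian equations. Dymond and Maleva \cite{DyM} studied the linear blowups of typical Lipschitz maps at typical points, both in the sense of category.

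We will see that a blowup has to split only where the measure is. Accordingly we set
\[
A(\mu,x):=\left\{h\in\Lip_0:\ \begin{array}{l}h\text{ splits along }V(\mu,x)\text{ on }\spt\nu\text{ for some}\\ \nu\in\Tan(\mu,x)\text{ with }0\in\spt\nu\end{array}\right\}.
\]
Both $A(\mu,x)$ and $C(\mu,x)$ are invariant under multiplication by scalars and addition of linear maps. Recall that a set $E$ is \emph{porous} if $\limsup_{z\to x}\dist(z,E)/|z-x|>0$ for all $x\in E$. Our main result is the following.

\begin{thm}\label{main}
For every $\mu$ there are classes $P(\mu,x)\subset\Lip_0$ such that:
\begin{itemize}
\item[(I)] every Lipschitz $u$ satisfies $\Tan(u,x)\subset P(\mu,x)$ a.e., and a Borel map $f$ prescribes the blowups weakly in the Lusin sense if and only if $f(x)\in P(\mu,x)$ a.e.;
\item[(II)] $C(\mu,x)\subset A(\mu,x)\subset P(\mu,x)$ a.e., and $P(\mu,x)=A(\mu,x)$ at a.e.\ doubling point;
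\item[(III)] $P(\mu,x)=C(\mu,x)$ a.e.\ if and only if every porous subset of $\{x:V(\mu,x)\neq\{0\}\}$ is $\mu$-null.
\end{itemize}
\end{thm}

Unique blowups are governed by another bundle. For $d=0,\dots,N$ let $\Sigma_d$ be a countable union of $d$-dimensional embedded $C^1$ submanifolds with the largest possible measure, where $\Sigma_N=\R^N$. For $x\in\Sigma_d\setminus\bigcup_{i<d}\Sigma_i$ let $W(\mu,x)$ be the tangent space at $x$ to the first of these submanifolds which contains $x$. Up to null sets, this does not depend on the choices (Lemma \ref{l:W}).

\begin{thm}\label{strong}
For every $\mu$, a Borel map $f$ prescribes the blowups strongly in the Lusin sense if and only if, for a.e.\ $x$, the function $f(x)$ is positively $1$-homogeneous and splits along $W(\mu,x)$ on $\R^N$.
\end{thm}

Theorem \ref{main} is derived from a statement with no exceptional set. Let $X$ be the space of $1$-Lipschitz functions on $\R^N$ vanishing at infinity, with the distance
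\[
d(g,g'):=\|g-g'\|_\infty+\int|d_Vg-d_Vg'|\,d\mu .
\]

\begin{thm}\label{typical}
For every $\mu$ the space $X$ is complete, and the following hold.
\begin{itemize}
\item[(I)] For residually many $g\in X$ and a.e.\ $x$,
\[
\Tan(g,x)\supset\{h\in A(\mu,x):\ \LL(h)\le1,\ h=d_Vg(x)\text{ on }V(\mu,x)\},
\]
with equality at a.e.\ doubling point.
\item[(II)] Let $g_0\in X$, and suppose that for a.e.\ $x$ we have $f(x)\in A(\mu,x)$, $\LL(f(x))\le1$ and $f(x)=d_Vg_0(x)$ on $V(\mu,x)$. Then for every $\eps>0$ there is $g$ with $\LL(g)\le1+\eps$, $\|g-g_0\|_\infty\le\eps$, and $f(x)\in\Tan(g,x)$ outside a set of measure less than $\eps$.
\end{itemize}
\end{thm}

One would like to remove from Theorem \ref{main} the exceptional set, at least when $f(x)$ vanishes on $V(\mu,x)$, and also the doubling assumption. Neither is possible.

\begin{thm}\label{examples}
Let $N=2$ and $M=1$.
\begin{itemize}
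\item[(I)] There is a measure $\mu$ for which the map $f(x):=\dist(\cdot,V(\mu,x))\in C(\mu,x)$ does not prescribe the blowups weakly.
\item[(II)] There are measures $\mu_1,\mu_2$ and $h\in\Lip_0$ with the following properties. The pair $(V(\mu_i,x),\Tan(\mu_i,x))$ is $\mu_i$-a.e.\ constant, with the same value for $i=1,2$. Some Lipschitz function has the blowup $h$ at $\mu_2$-a.e.\ point. No Lipschitz function has the blowup $h$ on a set of positive $\mu_1$-measure.
\end{itemize}
\end{thm}

\begin{remark}
\begin{itemize}[leftmargin=2em]
\item[(i)] The class $P(\mu,x)$ can be much larger than $C(\mu,x)$. For the area measure of a $C^1$ submanifold, it consists of all the $h\in\Lip_0$ which are linear on the tangent space.
\item[(ii)] For $N=1$, Theorem \ref{strong} reduces to \cite[Theorem 1.5(I)]{MS}; see also \cite{Ma}. For rectifiable measures it confirms the guess in \cite[Remark 1.6(iii)]{MS}. If $V(\mu,x)=\{0\}$ a.e., Theorem \ref{typical}(I) shows that $f$ prescribes the blowups weakly if and only if $\LL(f(x))$ is essentially bounded. This extends \cite[Theorem 1.5(II)]{MS} to every dimension.
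\item[(iii)] Two parts of Question \ref{q} are not settled here. We do not characterize weak prescription for general $\mu$. Moreover, at non-doubling points we describe $P(\mu,x)$ through the blowups of one typical function, see \eqref{e:P}, and not geometrically.
\item[(iv)] In \cite{MS} the measure lives on an open set and blowups are taken on the unit ball. For the first point, extend $\mu$ by zero and the functions to Lipschitz functions on $\R^N$. For the second, blowups on the ball are exactly the restrictions of ours. Theorems \ref{main} and \ref{strong} then hold with ``is the restriction of such a function'' as the condition on $f(x)$, with the same proofs.
\end{itemize}
\end{remark}

\subsection*{On the structure of the paper}
Theorem \ref{typical} is proved in Section \ref{s2} and Theorem \ref{main} in Section \ref{s3}. From \cite{MS} we use the Lusin theorem for gradients, but not the result on $C(\mu,x)$. Section \ref{s4} contains the examples of Theorem \ref{examples}, and Section \ref{s5} the proof of Theorem \ref{strong}.

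\section{Proof of Theorem \ref{typical}}\label{s2}

Baire's theorem is used in \cite{MS} for $N=1$, and in \cite{AM} to construct non-differentiable functions. Here we combine it with a device familiar from differential inclusions \cite{Ki}: we work at a continuity point of a semicontinuous functional. It is then enough to find arbitrarily small perturbations which create the desired blowup on a fixed fraction of the measure.

\subsection{Preliminary results}
We use the following known facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item If $\mu\ll\lambda$, then $V(\mu,x)=V(\lambda,x)$ for $\mu$-a.e.\ $x$ \cite[Proposition 2.9(i)]{AM}.
\item If $\tau\in L^1(\mu;\R^N)$ and $\dv(\tau\mu)$ is a finite measure, then $\tau(x)\in V(\mu,x)$ a.e.\ \cite[Theorem 5.10]{AM}.
\item For a.e.\ $x$ and every $v\in V(\mu,x)$ there is a finite vector measure $S$ with $\dv S=0$ and $|S-v\mu|(B(x,r))=o(\mu(B(x,r)))$ as $r\to0$ \cite[Theorem 6.4]{AM}.
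\item If $u_j\to u$ uniformly and $\sup_j\LL(u_j)<\infty$, then $d_Vu_j\to d_Vu$ weakly$^*$ in $L^\infty(\mu)$ \cite[Theorem 1.3(i)]{ABM}.
\item For every Borel field $\Phi$ of linear maps and every $\eps>0$ there is $w\in C^1_c$ with $\|w\|_\infty\le\eps$ and $Dw=\Phi$ outside a set of measure less than $\eps$. Moreover $\LL(w)\le C_\eps\sup|\Phi|$, with $C_\eps$ independent of $\Phi$. This is \cite[Theorem 2.1]{MS}, applied componentwise to the sum of $\mu$ and a Gaussian measure.
\item For a.e.\ $x$ there is $\nu\in\Tan(\mu,x)$ with $0\in\spt\nu$ \cite[Theorems 2.5 and 2.12]{Pr}.
\end{enumerate}
By (F4), the space $X$ is complete. We also need the following known consequence of (F3); see for instance \cite[Proposition 5.11]{AAB}.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em,start=7]
\item For a.e.\ $x$, every $\nu\in\Tan(\mu,x)$ is invariant under the translations in $V(\mu,x)$.
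\end{enumerate}
Indeed, if $c_j\mu_{x,r_j}\to\nu$, then $c_j\mu(B(x,\rho r_j))$ is bounded for each $\rho$. Hence for a test function $\varphi$,
\[
\int\partial_v\varphi\,d\nu=\lim_j c_j\int\nabla\varphi\Big(\frac{z-x}{r_j}\Big)\cdot d(v\mu-S)(z)=0 .
\]

The first lemma is a relative of the results of \cite{DM1}. We prove it by duality, in the spirit of \cite{BCJ}. Note that it involves the full differential of $\tilde u$.

\begin{lem}[Smoothing]\label{l:smooth}
For every $u\in X$ and $\eta>0$ there is $\tilde u\in C_c^\infty\cap X$ with
\[
\|\tilde u-u\|_\infty+\int|D\tilde u-d_Vu|\,d\mu<\eta .
\]
In particular $d(\tilde u,u)<\eta$.
\end{lem}

\begin{proof}
The pairs $(\varphi,D\varphi)$ with $\varphi\in C_c^\infty\cap X$ form a symmetric convex subset of $C_0\times L^1(\mu)$. Let $\sigma$ be a finite $\R^M$-valued measure and $\tau\in L^\infty(\mu)$ a matrix field such that
\begin{equation}\label{e:polar}
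\Big|\int\varphi\cdot d\sigma+\int\langle D\varphi,\tau\rangle\,d\mu\Big|\le\|D\varphi\|_\infty\qquad\text{for all }\varphi\in C_c^\infty .
\end{equation}
By the bipolar theorem it suffices to prove that $\int u\cdot d\sigma+\int\langle d_Vu,\tau\rangle\,d\mu\le1$.

Let $|\cdot|_*$ be the dual of the operator norm. By the Hahn--Banach and Riesz theorems, the functional in \eqref{e:polar} equals $\int\langle D\varphi,dS\rangle$ for a matrix-valued measure $S$ with $|S|_*(\R^N)\le1$. Put $\lambda:=\mu+|S|_*$, and write $S=s\lambda$, $\mu=m\lambda$ and $t:=s-m\tau$. Then
\[
\int\varphi\cdot d\sigma=\int\langle D\varphi,t\rangle\,d\lambda\qquad\text{for all }\varphi\in C_c^\infty .
\]
By (F2), the rows of $t(x)$ lie in $V(\lambda,x)$ for $\lambda$-a.e.\ $x$. The identity extends by a cut-off to the mollifications of $u$. Thus (F4), applied to $\lambda$, gives $\int u\cdot d\sigma=\int\langle d^\lambda u,t\rangle\,d\lambda$, where $d^\lambda u$ is the differential along $V(\lambda,\cdot)$. By (F1), $d^\lambda u=d_Vu$ $\mu$-a.e. Since $|d^\lambda u|\le1$, we get
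\[
\int u\cdot d\sigma+\int\langle d_Vu,\tau\rangle\,d\mu=\int\langle d^\lambda u,s\rangle\,d\lambda\le1 .\qedhere
\]
\end{proof}

\begin{lem}[Covering]\label{l:cover}
Let $E\subset\R^N$ be any set. Suppose that each $x\in E$ is given a number $\kappa(x)>0$ and, for some arbitrarily small radii $r$, a compact set $Q\subset\bar B(x,r)$ with $\mu(Q)\ge\kappa(x)\mu(\bar B(x,r))$. Then there are finitely many disjoint such sets with total measure at least $\mu(E)/2$.
\end{lem}

\begin{proof}
Assume $\mu(E)>0$, and choose $\kappa>0$ such that $E':=\{x\in E:\kappa(x)\ge\kappa\}$ has $\mu(E')>\frac34\mu(E)$. Suppose that finitely many disjoint sets have been chosen, and that their union $K$ has $\mu(K)<\mu(E)/2$. Then $\mu(E'\setminus K)>\mu(E)/4$. By the Besicovitch covering theorem \cite[Theorem 2.8]{Mat}, there are finitely many disjoint balls of the given type, centred in $E'$ and missing $K$, with total measure larger than $\mu(E)/4$. Adding the corresponding sets increases $\mu(K)$ by at least $\kappa\mu(E)/4$. Hence the process stops.
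\end{proof}

The next lemma provides the perturbation. As in \cite{MS}, it is supported in a box which is long in the directions of $V$. Since $h$ splits only on $\spt\nu$, we must first make it periodic along $V$. The important point is that $c$ does not depend on $\eta$.

\begin{lem}[Building block]\label{l:block}
Let $V$ be a subspace, and let $\nu$ be a Radon measure invariant under the translations in $V$, with $0\in F:=\spt\nu$. Let $h\in\Lip_0$ split along $V$ on $F$, with $\LL(h)\le1$, and put $L:=h\circ\pi_V$. Fix $R\ge1$ and $0<\delta<1$. There is $c>0$ such that for every $\eta>0$ there are a compact set $Q$, an open set $Y$, and $w\in C^\infty$ supported in $Q$, with:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\LL(L+w)\le\LL(h)+\delta$;
\item if $z\in Y$, then $\bar B(z,R)\subset Q$ and $|T_{z,1}(L+w)-h|\le\delta$ on $\bar B(0,R)$;
\item $\nu(Y)>c\,\nu(Q)$, and $|Dw\circ\pi_V|\le\eta$ on $F$.
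\end{enumerate}
\end{lem}

\begin{proof}
Identify $V$ with $\R^d$ and write $y=(y',y'')\in V\times V^\perp$. Put $k:=h-L$. Then $F+V=F$, and $k$ is constant on $y+V$ for every $y\in F$. In particular $k=0$ on $V$, so $|k(y)|\le2|y''|$. Note also that $|L|\le\LL(h)$.

\step{1}{Cut-off across $V$}
Take a logarithmic cut-off: a smooth $\phi:V^\perp\to[0,1]$, equal to $1$ for $|y''|\le R+1$ and to $0$ for $|y''|\ge R'$, with $|y''||D\phi(y'')|\le\delta/8$. Here $R'>R+1$ is large. Let $k_1(y):=\phi(y'')k(y)$. Then $|k_1|\le2R'$, and
\[
L+Dk_1=\phi\,Dh+(1-\phi)L+k\otimes D\phi
\]
gives $\LL(L+k_1)\le\LL(h)+\delta/4$.

\step{2}{Periodization}
Fix a smooth $\psi\ge0$ on $V$, supported in $(-1,1)^d$ and equal to $1$ on $[-\frac14,\frac14]^d$, whose integer translates sum to $1$. For $p\ge4(R+1)$ let
\[
k_2(y):=\sum_{m\in\Z^d}\psi(y'/p-m)\,k_1(y-pm).
\]
This function is $p\Z^d$-periodic, and equals $k$ on $\bar B(0,R+1)$. It equals $k_1$ on $F$, so it is constant on $y+V$ for $y\in F$. Moreover $L+Dk_2$ is a convex combination of values of $L+Dk_1$, plus an error $O(R'/p)$. We fix $p$ so that $\LL(L+k_2)\le\LL(h)+\delta/2$. So far nothing depends on $\eta$.

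\step{3}{Smoothing}
Mollify $k_2$ in the variable $y'$ only. The derivatives along $V$ of the result are Lipschitz and vanish on $F$. Then mollify in all the variables, at a much smaller scale. We obtain a smooth $p\Z^d$-periodic function $k_3$, supported in $\{|y''|\le R'+1\}$, with
\[
\|k_3-k_2\|_\infty\le\tfrac\delta4,\qquad \LL(L+k_3)\le\LL(h)+\tfrac\delta2,\qquad |Dk_3\circ\pi_V|\le\tfrac\eta2\ \text{ on }F .
\]

\step{4}{Cut-off along $V$}
For an integer $n\ge2$ let $w(y):=\psi(y'/(np))\,k_3(y)$ and
\[
Q:=[-np,np]^d\times\{|y''|\le R'+1\},\qquad Y:=\bigcup_{m\in\Z^d,\ |m|_\infty\le n/8}B(pm,\delta/8).
\]
The derivative of the cut-off contributes $O(R'/(np))$ to $Dw$. Hence (a) and the second part of (c) hold for large $n$.

Let $z=pm+\zeta\in Y$ with $|\zeta|<\delta/8$. Then $\bar B(z,R)\subset Q$, and $w=k_3$ on this ball. For $|y|\le R$, periodicity shows that $T_{z,1}(L+w)(y)$ is within $\delta/2$ of $h(\zeta+y)-h(\zeta)$. The latter is within $\delta/4$ of $h(y)$, and (b) follows. Finally, by the invariance of $\nu$,
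\[
\nu(Y)\ge(n/8)^d\,\nu(B(0,\delta/8)),\qquad \nu(Q)\le(2n)^d\,\nu\big([0,p]^d\times\{|y''|\le R'+1\}\big).
\]
This gives the first part of (c), with $c$ independent of $n$ and $\eta$.
\end{proof}

\subsection{Stable functions}
Let $Z:=\{h\in\Lip_0:\LL(h)\le1\}$, a compact metrizable space, and fix a countable base of its topology. For $O$ in this base, $n\in\N$ and $g\in X$, consider the open set
\[
G_{O,n}(g):=\{x:\ T_{x,r}g\in O\text{ for some }0<r<1/n\}.
\]
If $h\in Z\setminus\Tan(g,x)$, there are $O$ and $n$ with $h\in O$ and $x\notin G_{O,n}(g)$. If $g_j\to g$ in $X$, each point of $G_{O,n}(g)$ belongs to $G_{O,n}(g_j)$ for large $j$. In particular $g\mapsto\mu(G_{O,n}(g))$ is lower semicontinuous.

\begin{defn}[Stability]
A function $g\in X$ is \emph{stable} if $|d_Vg|<1$ a.e.\ and all the functionals $\mu(G_{O,n}(\cdot))$ are continuous at $g$.
\end{defn}

Stable functions are residual in $X$. Indeed, a real semicontinuous function on a complete metric space is continuous on a residual set. Also, $g\mapsto\mu(\{|d_Vg|\ge1\})$ is upper semicontinuous and vanishes on the dense set $\{\LL(g)<1\}$. If $g$ is stable and $g'\to g$ in $X$, then both $\mu(G_{O,n}(g'))$ and $\mu(G_{O,n}(g')\cap G_{O,n}(g))$ tend to $\mu(G_{O,n}(g))$. Therefore
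\begin{equation}\label{e:stable}
\mu\big(G_{O,n}(g')\setminus G_{O,n}(g)\big)\to0\qquad\text{as }g'\to g .
\end{equation}

\begin{prop}\label{p:A}
Let $g$ be stable. For a.e.\ $x$, the set $\Tan(g,x)$ contains every $h\in A(\mu,x)$ such that $\LL(h)\le1$ and $h=d_Vg(x)$ on $V(\mu,x)$.
\end{prop}

\begin{proof}
\step{1}{Reductions}
Since $\Tan(g,x)$ is closed, we may replace $h$ by $th+(1-t)d_Vg(x)$ with $0<t<1$. So it suffices to consider $\LL(h)<1$. Suppose that the statement fails on a set of positive outer measure. At each point of this set choose a function $h_x$ for which it fails and a corresponding tangent measure $\nu_x$. By (F7) we may assume that $\nu_x$ is invariant along $V(\mu,x)$. By countable subadditivity there are $O,n,R,\delta,c$ and a set $E$ with $\mu(E)>0$ such that, for all $x\in E$:
\begin{itemize}
\item $x\notin G:=G_{O,n}(g)$ and $\LL(h_x)\le1-2\delta$;
\item $O$ contains every $k\in Z$ with $|k-h_x|\le2\delta$ on $\bar B(0,R)$;
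\item Lemma \ref{l:block} holds for $V(\mu,x),\nu_x,h_x,R,\delta$ with the constant $c$.
\end{itemize}
By the differentiation theorem we may also assume that, for $x\in E$,
\begin{equation}\label{e:leb}
\int_{B(x,r)}\big(\chi_G(z)+|\pi_{V(\mu,z)}-\pi_{V(\mu,x)}|\big)\,d\mu(z)=o\big(\mu(B(x,r))\big).
\end{equation}

Fix $\eta>0$. By Lemma \ref{l:smooth} there is $\tilde g\in C_c^\infty\cap X$ with $d(\tilde g,g)<\eta$ such that
\[
E':=\{x\in E:\ |D\tilde g(x)-d_Vg(x)|<\delta/R\}
\]
has $\mu(E')\ge\mu(E)/2$.

\step{2}{Rescaling the building blocks}
Let $x\in E'$. Take $Q,Y,w$ from Lemma \ref{l:block}, in which $L=d_Vg(x)$, and let $c_j\mu_{x,r_j}\to\nu_x$. Put
\[
Q_{x,j}:=x+r_jQ,\qquad Y_{x,j}:=x+r_jY,\qquad w_{x,j}(z):=r_j\,w\big((z-x)/r_j\big).
\]
The sequence $c_j\mu(\bar B(x,\rho r_j))$ is bounded for each $\rho$. Hence vague convergence, \eqref{e:leb} and (c) give
\begin{gather*}
\liminf_j c_j\mu(Y_{x,j}\setminus G)\ge\nu_x(Y)>c\,\nu_x(Q)\ge c\limsup_j c_j\mu(Q_{x,j}),\\
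\limsup_j c_j\int|d_Vw_{x,j}|\,d\mu\le\eta\,\nu_x(Q)<\frac\eta c\,\nu_x(Y).
\end{gather*}
Since $Y\subset Q$, for all large $j$ we have
\begin{equation}\label{e:resc}
\mu(Y_{x,j}\setminus G)\ge c\,\mu(Q_{x,j}),\qquad \int|d_Vw_{x,j}|\,d\mu\le\frac\eta c\,\mu(Q_{x,j}).
\end{equation}
For large $j$ we also have $r_j<1/n$, $\|w_{x,j}\|_\infty<\eta$, and $|D\tilde g-d_Vg(x)|<\delta/R$ on $Q_{x,j}$. Finally, if $Q\subset\bar B(0,\rho)$, the ratio $\mu(Q_{x,j})/\mu(\bar B(x,\rho r_j))$ stays bounded away from $0$.

\step{3}{The perturbation}
By Lemma \ref{l:cover} there are finitely many disjoint sets $Q_i$ of this type with $\sum_i\mu(Q_i)\ge\mu(E)/4$. Let $x_i,r_i,Y_i,w_i$ be the corresponding data, and set $g':=\tilde g+\sum_iw_i$. On $Q_i$, property (a) gives
\[
|Dg'|\le|D\tilde g-d_Vg(x_i)|+|d_Vg(x_i)+Dw_i|\le\delta+(1-\delta),
\]
so $g'\in X$. By \eqref{e:resc}, $d(g',g)\le\eta\,(2+\mu(\R^N)/c)$. If $z\in Y_i$, then (b) and the bound on $D\tilde g-d_Vg(x_i)$ give $|T_{z,r_i}g'-h_{x_i}|\le2\delta$ on $\bar B(0,R)$. Thus $Y_i\subset G_{O,n}(g')$, and by \eqref{e:resc}
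\[
\mu\big(G_{O,n}(g')\setminus G\big)\ge c\,\mu(E)/4 .
\]
As $\eta$ is arbitrary, this contradicts \eqref{e:stable}.
\end{proof}

\subsection{A necessary condition}
For doubling measures, blowups of Lipschitz functions along families of curves are studied in \cite{Sch}, and a special case of Corollary \ref{c:doubling} is in \cite[Section 4]{MS}. In Section \ref{s4} we need a version without doubling. It rests on a comparison between holes of sets and holes of measures, a theme of \cite{MMPZ}.

Given $x\in\spt\mu$ and $r_j\to0$, call a point $y$ \emph{visible} if for every $\delta>0$ there is $\sigma>0$ with
\[
\limsup_j\frac{\mu_{x,r_j}(B(y,\delta))}{\mu_{x,r_j}(B(0,\sigma))}>0 .
\]

\begin{prop}\label{p:nec}
Let $u$ be Lipschitz. For a.e.\ $x$ the following holds. If $r_j\to0$ and $T_{x,r_j}u\to h$, then $h=d_Vu(x)$ on $V(\mu,x)$, and $h$ splits along $V(\mu,x)$ on the set of visible points.
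\end{prop}

\begin{proof}
The first assertion is the definition of $d_Vu$. By the theorems of Lusin and Egorov, almost all of $\R^N$ is covered by countably many compact sets $K\subset\spt\mu$ on which $V(\mu,\cdot)$ and $d_Vu$ are continuous and the differentiability along $V(\mu,\cdot)$ is uniform. Fix such a set $K$ and $x\in K$. We claim that
\begin{equation}\label{e:K}
h\text{ splits along }V(\mu,x)\text{ on }\big\{y:\ \liminf_j\dist(x+r_jy,K)/r_j=0\big\}.
\end{equation}
Indeed, along a subsequence there are $z_j\in K$ with $(z_j-x)/r_j\to y$. Given $v\in V(\mu,x)$, take $v_j\in V(\mu,z_j)$ converging to $v$. Then
\[
h(y+v)-h(y)=\lim_j\frac{u(z_j+r_jv_j)-u(z_j)}{r_j}=d_Vu(x)v .
\]

It remains to show that, for a.e.\ $x\in K$, a point outside the set in \eqref{e:K} is not visible. This follows if, for every $m\in\N$,
\begin{equation}\label{e:holes}
\mu\big(\{z\in B(x,mr):\dist(z,K)\ge r/m\}\big)=o\big(\mu(B(x,r/m))\big)\quad\text{as }r\to0 .
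\end{equation}
Since $m$ is arbitrary, it suffices to consider the radii $s_k=2^{-k}$. The sets $H_k:=\{z:s_k/m\le\dist(z,K)\le ms_k\}$ have bounded overlap, so $\sum_k\mu(H_k)<\infty$. A ball of radius $ms_k$ is covered by $C=C(N,m)$ sets of diameter less than $s_k/m$. The integral of $1/\mu(B(x,s_k/m))$ with respect to $d\mu(x)$ over each of them is at most $1$. By Fubini's theorem,
\[
\int_K\sum_k\frac{\mu(H_k\cap B(x,ms_k))}{\mu(B(x,s_k/m))}\,d\mu(x)\le C\sum_k\mu(H_k)<\infty .
\]
So the terms of the series tend to $0$ for a.e.\ $x\in K$, which is \eqref{e:holes}.
\end{proof}

\begin{cor}\label{c:doubling}
If $u$ is Lipschitz, then $\Tan(u,x)\subset A(\mu,x)$ at a.e.\ doubling point.
\end{cor}

\begin{proof}
At a doubling point, for any $r_j\to0$, a subsequence of $\mu_{x,r_j}/\mu(B(x,r_j))$ converges to a measure $\nu$ with $0\in\spt\nu$. Every point of $\spt\nu$ is visible, with $\sigma=1$.
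\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
Statement (I) holds for every stable function, by Proposition \ref{p:A} and Corollary \ref{c:doubling}.

For (II), let $\Lambda:=1+\eps/2$, and choose $0<\theta\le\eps/2$ with $C_{\eps/2}\theta\le\eps/2$, where $C_{\eps/2}$ is the constant in (F5). Take a stable $g_1$ so close to $g_0/\Lambda$ that $\|\Lambda g_1-g_0\|_\infty\le\eps/2$ and that $\Phi:=d_Vg_0-\Lambda d_Vg_1$ satisfies $|\Phi|\le\theta$ outside a set of measure less than $\eps/2$. Let $w$ be given by (F5) for $\Phi\chi_{\{|\Phi|\le\theta\}}$ and $\eps/2$, and put $g:=\Lambda g_1+w$. Then $\LL(g)\le1+\eps$ and $\|g-g_0\|_\infty\le\eps$. Outside a set of measure less than $\eps$ we have $Dw(x)=\Phi(x)$, and Proposition \ref{p:A} gives $(f(x)-\Phi(x))/\Lambda\in\Tan(g_1,x)$. At these points $f(x)\in\Tan(g,x)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

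We first show that a stable function contains a small copy of every blowup of every Lipschitz function. No doubling is needed for this.

\begin{prop}\label{p:univ}
Let $g$ be stable, $u\in X$ and $t>0$. For a.e.\ $x$ with $|d_Vg(x)|+2t<1$,
\[
d_Vg(x)+t\big(h-d_Vu(x)\big)\in\Tan(g,x)\qquad\text{for all }h\in\Tan(u,x).
\]
\end{prop}

\begin{proof}
Suppose not. Then there are $O,n$, a number $\delta>0$, and a set $E$ with $\mu(E)>0$ disjoint from $G_{O,n}(g)$, with the following property. For $x\in E$ we have $|d_Vg(x)|+2t<1-2\delta$, and there is $h_x\in\Tan(u,x)$ such that
\begin{equation}\label{e:inO}
d_Vg(x)+t\big(h_x-d_Vu(x)\big)+\ell\in O\qquad\text{for every linear $\ell$ with }|\ell|\le2\delta .
\end{equation}

Fix $0<\eta<\delta$. By Lemma \ref{l:smooth} choose a smooth $\tilde g\in X$ with $d(\tilde g,g)<\eta$ such that $E':=\{x\in E:|D\tilde g(x)-d_Vg(x)|<\delta\}$ has $\mu(E')>\mu(E)/2$. The set $E'$ lies in the open set $U:=\{|D\tilde g|+2t<1-\delta\}$. Take $\phi\in C_c^\infty(U;[0,1])$ equal to $1$ on an open set $U'$ with $\mu(E'\cap U')>\mu(E)/2$. By Lemma \ref{l:smooth} again, choose a smooth $\tilde u\in X$ with $d(\tilde u,u)<\eta$ and $\|\tilde u-u\|_\infty\|D\phi\|_\infty<\eta$ such that
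\[
E'':=\{x\in E'\cap U':\ |D\tilde u(x)-d_Vu(x)|<\delta\}
\]
has $\mu(E'')>\mu(E)/2$.

Set $g':=\tilde g+t\phi\,(u-\tilde u)$. Lebesgue almost everywhere in $U$ we have $|Dg'|\le|D\tilde g|+2t+\eta\le1$, so $g'\in X$. Also $d(g',g)\le\eta\,(2+\mu(\R^N))$. For $x\in E''$, the function $D\tilde g(x)+t(h_x-D\tilde u(x))$ is a blowup of $g'$ at $x$, and it belongs to $O$ by \eqref{e:inO}. Hence $E''\subset G_{O,n}(g')\setminus G_{O,n}(g)$. As $\eta$ is arbitrary, this contradicts \eqref{e:stable}.
\end{proof}

Fix a stable function $g$. At a point $x$ write $V=V(\mu,x)$ and $h^\circ:=h-h\circ\pi_V$, and define
\begin{equation}\label{e:P}
P(\mu,x):=\left\{h\in\Lip_0:\ \begin{array}{l}h\text{ is linear on }V,\text{ and for all small }t>0\\ d_Vg(x)+t\,h^\circ\in\Tan(g,x)\end{array}\right\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\step{1}{Statement (I)}
Let $u\in X$. For a.e.\ $x$, every $h\in\Tan(u,x)$ is linear on $V$ and has $h^\circ=h-d_Vu(x)$. Apply Proposition \ref{p:univ} for all rational $t$. Since $\Tan(g,x)$ is closed and $|d_Vg|<1$ a.e., we obtain $\Tan(u,x)\subset P(\mu,x)$ a.e. On any ball, a Lipschitz function agrees with a positive multiple of an element of $X$. So the inclusion holds for every Lipschitz $u$, and this gives the ``only if'' part. It also shows that two stable functions define the same classes a.e.

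Conversely, let $f(x)\in P(\mu,x)$ a.e., and fix $\eps>0$. The sets
\[
E_n:=\{x:\ d_Vg(x)+n^{-1}f(x)^\circ\in\Tan(g,x)\}
\]
are measurable, because membership in $\Tan(g,x)$ can be tested on rational scales. Almost every point lies in all but finitely many of them. Choose $n$ with $\mu(\R^N\setminus E_n)<\eps/2$. By (F5) there is $w\in C^1_c$ with $Dw(x)=f(x)\circ\pi_V-n\,d_Vg(x)$ outside a set of measure less than $\eps/2$. Then $f(x)\in\Tan(ng+w,x)$ outside a set of measure less than $\eps$.

\step{2}{Statement (II)}
The inclusion $C(\mu,x)\subset A(\mu,x)$ follows from (F6). If $h\in A(\mu,x)$, then $d_Vg(x)+th^\circ$ satisfies the assumptions of Proposition \ref{p:A} for small $t$, so $h\in P(\mu,x)$. At a.e.\ doubling point, $\Tan(g,x)\subset A(\mu,x)$ by Corollary \ref{c:doubling}. By \eqref{e:P} and the invariance properties of $A(\mu,x)$, this gives $P(\mu,x)\subset A(\mu,x)$.

\step{3}{Statement (III)}
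The link between porosity and irregular differentiability is classical; see \cite{PZ}. Where $V(\mu,x)=\{0\}$ we have $C(\mu,x)=\Lip_0$, so only the set $\Omega:=\{x:V(\mu,x)\ne\{0\}\}$ matters.

Suppose that the porous subsets of $\Omega$ are null. Let $K$ be one of the compact sets in the proof of Proposition \ref{p:nec}, for $u=g$. At a.e.\ $x\in K\cap\Omega$ we have $\dist(z,K)=o(|z-x|)$ as $z\to x$, because the points where this fails form a porous set. By \eqref{e:K}, $\Tan(g,x)\subset C(\mu,x)$, and hence $P(\mu,x)\subset C(\mu,x)$.

Suppose instead that $E\subset\Omega$ is porous and $\mu(E)>0$. Decompose $\R^N\setminus\overline E$ into Whitney cubes. Let $u$ be the distance from the union of $\overline E$ and the boundaries of these cubes, multiplied by a unit vector $e\in\R^M$. By porosity, at each $x\in E$ some blowup $h$ of $u$ equals $\dist(\cdot,\partial Q)\,e$ on a nondegenerate cube $Q$. Such an $h$ is not affine on any line through the centre of $Q$, so $h\notin C(\mu,x)$. But $h\in P(\mu,x)$ for a.e.\ $x\in E$, by (I).
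\end{proof}

\section{Optimality: proof of Theorem \ref{examples}}\label{s4}

\begin{proof}[Proof of Theorem \ref{examples}(I)]
Let $S_1,S_2,\dots$ be the nondegenerate segments with endpoints in $\mathbb Q^2$, and let $\mu$ be a finite measure of the form $\sum_ia_i\mathcal H^1\llcorner S_i$ with all $a_i>0$. By \cite[Proposition 2.9]{AM}, $V(\mu,x)$ is the direction of $S_i$ at $\mathcal H^1$-a.e.\ $x\in S_i$. Suppose that $f(x)\in\Tan(g,x)$ a.e. Then $d_Vg=0$ a.e., so $g$ is constant on every $S_i$. Hence $g$ is constant, and its only blowup is $0\ne f(x)$.
\end{proof}

For the second statement we use a measure with a heavy part and a much lighter one. Tangent measures do not detect holes in the light part, but Lipschitz functions do.

\begin{proof}[Proof of Theorem \ref{examples}(II)]
\step{1}{The measures}
Let
\[
H:=[\tfrac14,\tfrac34]+\Z,\qquad U:=\{t\in\R:\ \tfrac1{16}<\dist(t,\Z)<\tfrac14\},
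\]
and let $\ell_0:=1$, $\ell_k:=2^{-k-4}\ell_{k-1}$. We use $1$-periodic densities $\theta_k$, $k\ge1$, with mean $1$. For the first measure, $\theta_k$ is proportional to $1$ on $H$ and to $1/k$ elsewhere. For the second measure we use the same $\theta_k$ when $k$ is even. When $k$ is odd, $\theta_k$ is proportional to $1$ on $H$, to $0$ on $U$, and to $1/k$ elsewhere.

In both cases put $\rho_k(t):=\prod_{i=1}^k\theta_i(t/\ell_i)$. This function is constant between consecutive points of $\frac{\ell_k}{16}\Z$. The measures $\rho_k\Leb^1$ converge to a non-atomic measure $\lambda$, which agrees with $\rho_k\Leb^1$ on each interval of the grid $\ell_{k+1}\Z$. Let $\mu$ be the restriction of $\Leb^1\otimes\lambda$ to $[0,1]^2$. The two cases give $\mu_1$ and $\mu_2$.

Under $\mu$, the blocks of binary digits of $x=(s,t)$ between the scales $\ell_k$ and $\ell_{k+1}$ are independent. The $k$-th block determines $x/\ell_k$ modulo $\Z^2$ up to an error tending to $0$. The series $\sum1/k$ diverges along both parities. So by the Borel--Cantelli lemmas, a.e.\ $x=(s,t)$ lies in $(0,1)^2$ and satisfies:
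\begin{enumerate}[label=(\alph*)]
\item every point of $\R/\Z$ is a cluster point of $t/\ell_k$ along even $k$;
\item $0\in\R^2/\Z^2$ is a cluster point of $x/\ell_k$ along odd $k$;
\item $\rho_{k-1}$ is a positive constant on $(t-k\ell_k,t+k\ell_k)$ for all large $k$.
\end{enumerate}
For (c), note that the condition fails at index $k$ with probability at most $2k2^{-k}$. We consider only such points.

\step{2}{Tangent measures}
Let $r_j\to0$. Along a subsequence there are indices $k=k_j\to\infty$ with $\ell_{k+1}/r_j\to0$ and $\ell_k/r_j\to b\in(0,\infty]$. Put $\vartheta_j(y):=\theta_k((t+r_jy)/\ell_k)$. By (c), on any bounded set and for large $j$, the measure $\lambda_{t,r_j}$ agrees with a multiple of $\vartheta_j\Leb^1$ on the intervals of a grid whose mesh tends to $0$. Hence the multiples of these two sequences have the same vague limits.

If $b<\infty$, a nonzero limit is a multiple of $\Leb^1\llcorner(a+bH)$ for some $a\in\R$. If $b=\infty$, then $\vartheta_j$ has eventually at most one jump in any bounded interval, and at a jump the ratio of the smaller value to the larger is at most $1/k$. So a nonzero limit is a multiple of the Lebesgue measure on $\R$ or on a half-line.

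Let $\mathcal F$ consist of $\R$, the closed half-lines, and the sets $a+bH$ with $a\in\R$ and $b>0$. By (a), each $a+bH$ does occur, along the scales $\ell_k/b$. The other members of $\mathcal F$ occur because the set of tangent measures is closed under nonzero limits. Thus for both measures
\[
\Tan(\mu,x)=\{c\,\Leb^2\llcorner(\R\times F):\ c>0,\ F\in\mathcal F\}.
\]
By (F2), $e_1\in V(\mu,x)$ a.e. By (F7), $V(\mu,x)\ne\R^2$ a.e. Hence $V(\mu,x)=\R\times\{0\}$ a.e. We now set
\[
h(y_1,y_2):=\sin(2\pi y_1)\,\dist(y_2,\R\setminus U).
\]

\step{3}{The measure $\mu_2$}
For odd $k$ let $g_k(s,t):=\ell_kh(s/\ell_k,t/\ell_k)$ if $\rho_{k-1}(t)>0$, and $g_k(s,t):=0$ otherwise. The jumps of $\rho_{k-1}$ lie in $\ell_k\Z$, where the first expression vanishes, so $\LL(g_k)\le\LL(h)$. The function $g_k$ is nonzero only where $\rho_{k-1}>0=\rho_k$, and these sets are pairwise disjoint. Hence $g:=\sum_{k\text{ odd}}g_k$ is Lipschitz. By (c), for large odd $k$ we have $g=\ell_kh(\cdot/\ell_k)+O(\ell_{k+1})$ on $B(x,k\ell_k)$. Since $h$ is $\Z^2$-periodic, (b) gives $h\in\Tan(g,x)$.

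\step{4}{The measure $\mu_1$}
Let $u$ be Lipschitz, and suppose that $T_{x,r_j}u\to h$ at a point $x$ where Proposition \ref{p:nec} holds. Then no point of $\R\times U$ is visible, because $h$ is not affine on the horizontal line through it.

Pass to a subsequence as in Step 2. Up to a constant factor, $\vartheta_j$ equals $1$ on $H_j:=(\ell_kH-t)/r_j$ and $1/k$ elsewhere. We may assume that $H_j$ converges locally to some $F\in\mathcal F\cup\{\emptyset\}$. If $0\notin F$, then $\vartheta_j$ takes its minimum value on a fixed neighbourhood of $0$, and every point is visible. So $0\in F$.

On $H_j$ the function $\vartheta_j$ takes its maximum value, and the components of $H_j$ have length bounded below. Hence every point of $\R\times F$ is visible, and $F\cap U=\emptyset$. It follows that $F=a+bH$, and that the component of $F$ containing $0$ lies in $[-\frac1{16},\frac1{16}]$. Thus $b/2\le1/8$. But then the gaps of $F$ have length at most $1/8$, while the components of $U$ have length $3/16$. This contradicts $F\cap U=\emptyset$.
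\end{proof}

\section{Proof of Theorem \ref{strong}}\label{s5}

The necessity is a dimension reduction argument: a unique blowup must be invariant in the directions along which the set accumulates. See \cite{Ma} for $N=1$, and \cite{DN} for a related argument. We use Whitney's decomposition and extension theorem as in \cite[Chapter VI]{St}.

\begin{lem}\label{l:W}
If $\Psi$ is a $C^1$ map on an open set, then $W(\mu,x)\subset\ker D\Psi(x)$ for a.e.\ $x\in\{\Psi=0\}$. In particular $W(\mu,\cdot)$ is well defined up to null sets.
\end{lem}

\begin{proof}
We may assume that $\Psi$ is scalar. Let $S$ be one of the submanifolds forming $\Sigma_d$, with $d\ge1$. The points of $S$ where $\Psi=0$ and $D\Psi$ does not vanish on the tangent space of $S$ form a submanifold of dimension $d-1$. By maximality, it is contained in $\Sigma_{d-1}$ up to a null set. This proves the first claim. For the second, apply the first to local defining maps of the submanifolds in another admissible family, and then exchange the two families.
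\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
\step{1}{Necessity}
Let $g$ be Lipschitz, and let $E$ be the Borel set where $\Tan(g,x)=\{f(x)\}$. It suffices to prove that the condition holds a.e.\ in $E$. For $x\in E$ we have $T_{x,r}g\to f(x)$ as $r\to0$, so $f(x)$ is positively $1$-homogeneous. Consequently
\[
I(x):=\{v:\ f(x)(y+v)=f(x)(y)+f(x)(v)\text{ for all }y\in\R^N\}
\]
is a linear subspace, on which $f(x)$ is linear. On a compact set where $f$ is continuous, $I$ has closed graph and is therefore Borel. By the theorems of Lusin and Egorov, it suffices to consider a compact $K\subset E$ on which $f$ and $I$ are continuous and the convergence $T_{x,r}g\to f(x)$ is uniform in $x$.

Let $x_j\ne z_j$ be points of $K$ converging to $x$. Put $r_j:=|z_j-x_j|$, and suppose that $v_j:=(z_j-x_j)/r_j\to v$. Passing to the limit in
\[
T_{z_j,r_j}g(y)=T_{x_j,r_j}g(y+v_j)-T_{x_j,r_j}g(v_j),
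\]
we find $v\in I(x)$. By compactness and the continuity of $I$,
\[
|\pi_{I(x)^\perp}(z-x)|=o(|z-x|)\qquad\text{uniformly for }x,z\in K .
\]
Whitney's extension theorem gives $\Psi\in C^1(\R^N;\R^N)$ with $\Psi=0$ and $D\Psi(x)=\pi_{I(x)^\perp}$ on $K$. By Lemma \ref{l:W}, $W(\mu,x)\subset I(x)$ for a.e.\ $x\in K$, as required.

\step{2}{Sufficiency}
Fix $\eps>0$ and write $W_x:=W(\mu,x)$. Choose finitely many disjoint compact sets, each contained in a $C^1$ submanifold whose tangent space at its points is $W_x$, such that their union $K$ has $\mu(\R^N\setminus K)<\eps/2$. We may require that on $K$ the map $f$ is continuous, satisfies the condition of the theorem, and has $\LL(f(x))\le\Lambda$ for some constant $\Lambda$. For $x\in K$ write
\[
f(x)=L_x+m_x,\qquad L_x:=f(x)\circ\pi_{W_x},\qquad m_x:=f(x)\circ\pi_{W_x^\perp}.
\]
The map $L_x$ is linear. The function $m_x$ is positively homogeneous and depends continuously on $x\in K$.

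Let $(\varphi_i)$ be a Whitney partition of unity on $\R^N\setminus K$. It has bounded overlap, and there are points $x_i\in K$ such that $|D\varphi_i(z)|\le C/\dist(z,K)$ and $|z-x_i|\le C\dist(z,K)$ on $\spt\varphi_i$. Define $u:=0$ on $K$ and
\[
u(z):=\sum_i\varphi_i(z)\,m_{x_i}(z-x_i)\qquad\text{for }z\notin K .
\]
Outside $K$ the function $u$ is locally Lipschitz, with $|u|\le C\Lambda\dist(\cdot,K)$ and $|Du|\le C\Lambda$. Hence $u$ is Lipschitz on $\R^N$.

Fix $x\in K$. As $x'\to x$ in $K$ we have $\dist(x'-x,W_x)=o(|x'-x|)$. Therefore $m_x(z-x)=o(|z-x|)$ as $z\to x$ in $K$. If instead $z\notin K$ and $\varphi_i(z)\ne0$, then $|z-x_i|+|x_i-x|\le C|z-x|$. By continuity and homogeneity, and then by the invariance of $m_x$ along $W_x$,
\[
m_{x_i}(z-x_i)=m_x(z-x_i)+o(|z-x|)=m_x(z-x)+o(|z-x|)
\]
as $z\to x$, uniformly in $i$. In both cases $u(z)=m_x(z-x)+o(|z-x|)$, so $\Tan(u,x)=\{m_x\}$.

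Finally, by (F5) there is $w\in C^1_c$ with $Dw(x)=L_x$ on $K$ outside a set of measure less than $\eps/2$. Then $\Tan(u+w,x)=\{f(x)\}$ outside a set of measure less than $\eps$.
\end{proof}

\end{document}
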